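\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cD}{\mathcal D}
\begin{document}

\title{A Dynamical Temperature without Ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rugh's formula gives the inverse microcanonical temperature as the time average of $\nabla\cdot(\nabla H/\|\nabla H\|^2)$, provided the flow is ergodic and the energy surface is regular. We remove both hypotheses and determine the resulting error. For $n$ degrees of freedom and any potential with Hessian bounded by $M\geq1$, the mean square relative error, averaged over energies and initial conditions, is at most $16(1+M^2)/(n-4)$, for all averaging times at once. No measurement made along a trajectory can improve the order $1/n$. The same order holds for Lennard-Jones particles at any density. For these we also prove a bound of order $n^{-1/3}\log^2n$ at each individual energy, whether or not phases coexist.
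\end{abstract}
\maketitle

To read a thermodynamic quantity from one trajectory of an isolated system, one needs a phase function with the right ensemble average and a reason why its time average should be close to that value. For the temperature, Rugh \cite{R97} found such a function and took ergodicity as the reason. His construction has been extended to other vector fields, to purely configurational observables and to additional first integrals \cite{R98,Butler,JAE,R01,Franzosi}. These extensions are identities between ensemble averages, and they still need ergodicity to become statements about trajectories. That hypothesis is unproved for realistic interactions and false in the presence of KAM tori. Simulations of the Fermi-Pasta-Ulam chain indeed show that at low energy the measured value depends on the initial condition \cite{GL}.

Khinchin \cite{Khinchin} proposed to rely on the size of the system instead. His theorem concerns sums of one-particle functions in systems without interaction. Mazur and van der Linden \cite{MvdL} extended it to short-range forces away from phase transitions, and Lucente et al.\ \cite{LBGV} review the present state of this programme. Cancrini and Olla \cite{CO} obtain precise fluctuation formulas when four derivatives of the free energy are bounded, which again excludes transitions. Georgii's equivalence of ensembles \cite{Georgii} allows transitions, but it concerns infinite-volume limits and gives no rate.

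Here we bound the error in Rugh's formula at finite size, with no assumption on the dynamics or on the phase diagram. We also show that the order of the bound is the best that any dynamical thermometer can achieve.

Except in part (d) below we consider $H=|p|^2/2+U(q)$ with $n\geq8$ degrees of freedom. The potential is smooth on an open subset of $\mathbb R^n$ or of a flat torus, the sets $\{U\leq E\}$ are compact, and $U_0=\min U$. Put $a=n/2-1$ and $K=E-U(q)$. Entropy and temperature are given by
\begin{equation}
 e^{S(E)}=\int\delta(H-E)\,dq\,dp=\mbox{const}\int K_+^a\,dq,
 \qquad \frac1{T(E)}=\frac{dS}{dE}.
 \label{eq:S}
\end{equation}
In the microcanonical average $\av{\cdot}$ the position has density proportional to $K_+^a$, and the momentum is uniform on the sphere $|p|^2=2K$. This makes sense for every $E>U_0$, critical or not. Equilibria have probability zero and elsewhere the measure is the usual Liouville measure, so it is invariant. Rugh's observable and its time averages are
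\begin{equation}
 \Phi=\nabla\cdot\frac{\nabla H}{\|\nabla H\|^2}
 =\frac{\Delta H}{\|\nabla H\|^2}-2\frac{D^2H(\nabla H,\nabla H)}{\|\nabla H\|^4},
 \qquad \Phi_t=\frac1t\int_0^t\Phi(x(\tau))\,d\tau .
 \label{eq:Phi}
\end{equation}
We measure the error at one energy, and on average over energies, by
\[
 R(E)=\av{\sup_{t>0}\,(T\Phi_t-1)^2},\qquad
 \bar R(E_1)=\frac1{E_1-U_0}\int_{U_0}^{E_1}R(E)\,dE .
\]

By the Lennard-Jones system we mean $N=\rho L^3$ particles on the torus $(\mathbb R/L\mathbb Z)^3$, with $n=3N$ and $U=\sum_{i<j}\phi(q_i-q_j)$, where $\phi$ is the periodic sum of $4(|x|^{-12}-|x|^{-6})$.

By a \emph{rule} we mean a real function $\theta(H,x)$, Borel in $x$, which is unchanged when $H$ is modified outside a neighborhood of the closure of the orbit of $x$. Time averages of arbitrary functions of $x$, $H$ and the derivatives of $H$ are rules, and so are Lyapunov exponents.\\

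\noindent\underline{Theorem:}
{\em
(a) If $\|D^2U\|\leq M$ in operator norm on $\{U\leq E_1\}$, with $M\geq1$, then
\begin{equation}
 \bar R(E_1)\leq\frac{16(1+M^2)}{n-4}.
 \label{eq:main}
\end{equation}
If $\Phi$ is replaced by $b=(n-2)/|p|^2$, then $\bar R(E_1)\leq8/(n-4)$ for every potential.

(b) For all $\rho,e_1,\varepsilon>0$ there is a constant $C$ such that the Lennard-Jones system with $N$ large satisfies
\begin{align}
 \bar R(E_1)&\leq C/n &&\mbox{for }U_0<E_1\leq e_1n,\label{eq:LJ1}\\
 R(E)&\leq Cn^{-1/3}\log^2n &&\mbox{for every }E\in[U_0+\varepsilon n,\,e_1n].\label{eq:LJ2}
\end{align}

(c) There is $c>0$ with the following property. For all large $n$ and every rule $\theta$ there is a potential on $\mathbb R^n$, with $1\leq D^2U\leq2$ and $U_0=0$, such that
\begin{equation}
 \frac1{2n}\int_0^{2n}\av{(T\theta-1)^2}dE\geq\frac cn .
 \label{eq:lower}
\end{equation}

(d) Let $H$ be any smooth function on $\mathbb R^{2n}$, and $I$ an interval in its range with $H^{-1}(I)$ compact. Suppose that on this set $\|D^2H\|\leq M$ and $\nabla H\neq0$ almost everywhere, and that $\av{\|\nabla H\|^{-4}}\leq(gn)^{-2}$ for some $g>0$ and almost every $E\in I$. Then
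\begin{equation}
 \frac1{|I|}\int_I\av{\sup_{t>0}\,(\Phi_t-1/T)^2}dE
 \leq\frac{24M}{g|I|}+\frac{16M^2}{g^2n}.
 \label{eq:general}
\end{equation}
}

Remarks:
\begin{enumerate}
\item The Birkhoff limit of $\Phi_t$ obeys the same upper bounds. By Chebyshev's inequality the relative error in (a) is of order $n^{-1/2}$ for most energies and most initial conditions. The system may be integrable, disordered or of long range, and its energy surfaces may be singular or disconnected.
\item The proof shows that $\av\Phi=1/T$ at every $E>U_0$. In the ergodic case we thus recover the exact formula of \cite{R97}, critical energies included. Without ergodicity an error is unavoidable, by (c).
\item The average over energies cannot be dropped in (a), as the example at the end shows. Estimate (\ref{eq:LJ2}) uses the spatial structure of the interaction. We do not claim that its exponent is optimal.
\item In (d) a lower bound on the gradient takes the place of the kinetic energy. Both terms in (\ref{eq:general}) are of order $1/n$ when $|I|$ is of order $n$.
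\end{enumerate}

The idea of the proof is to compare $\Phi$ with $b$. The variance of $b$ can be large only where the caloric curve drops steeply. Since $T$ is positive and can rise only slowly, this happens at few energies. The difference $\Phi-b$ turns out to be a divergence on configuration space, and it is small at every energy. For Lennard-Jones particles we rule out exceptional energies by exchanging a slab between two independent configurations. Below, $c$ and $C$ denote positive constants, independent of $n$ and $E$, whose values may change.

The dynamics enters the upper bounds only through the dominated ergodic theorem \cite{Krengel}: for a measure preserving flow and $F\in L^2$, the time averages satisfy $\av{\sup_tF_t^2}\leq4\av{F^2}$. Hence $R\leq4\av{(T\Phi-1)^2}$, and likewise for $b$.

On the energy surface $b=a/K$. Differentiating (\ref{eq:S}) twice gives the known relations \cite{PHT,R98}
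\[
 \av b=\frac1T,\qquad \frac{a-1}{a}\av{b^2}=S''+S'^2=\frac{1-T'}{T^2}.
\]
The relative variance of $b$ is therefore $v(E)=\av{(Tb-1)^2}=(1-aT')/(a-1)$. Since $b\geq a/(E-U_0)$, we have $0<T\leq(E-U_0)/a$. Integration yields a sum rule valid for every potential:
\begin{equation}
 \int_{U_0}^{E_1}v\,dE=\frac{E_1-U_0-aT(E_1)}{a-1}\leq\frac{E_1-U_0}{a-1}.
 \label{eq:sum}
\end{equation}
As $a-1=(n-4)/2$, this proves the statement about $b$ in (a). Suppose now that, at the energies considered,
\begin{equation}
 \av{(\Phi-b)^2}\leq\gamma\av{b^2}.
 \label{eq:gamma}
\end{equation}
Using $T^2\av{b^2}=1+v$ and (\ref{eq:sum}), we get
\begin{equation}
 R\leq8v+8\gamma(1+v),\qquad \bar R\leq\frac{8(1+a\gamma)}{a-1}.
 \label{eq:reduce}
\end{equation}

To establish (\ref{eq:gamma}), fix $E$ and define on $\{K>0\}$
\[
 f=\nabla U,\quad A=D^2U,\quad G=2K+|f|^2,\quad s=|f|^2/G,\quad h=Af-f,\quad Y=f/G .
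\]
Then $G=\|\nabla H\|^2$ on the energy surface, $\nabla G=2h$ and $1/G=(1-s)b/(2a)$. The divergence with respect to the weight $K^a$ is $\cD Z=\nabla\cdot Z-b\,f\cdot Z$. From (\ref{eq:Phi}),
\[
 \Phi=\frac{n+\Delta U}{G}-\frac{4K+2f\cdot Af}{G^2},\qquad
 \nabla\cdot Y=\frac{\Delta U}{G}-\frac{2f\cdot h}{G^2}.
\]
The difference of these expressions is $(n-2)/G=b(1-s)$. Since $f\cdot Y=s$, we obtain the exact identity
\begin{equation}
 \Phi-b=\cD Y .
 \label{eq:div}
\end{equation}

We shall use $\av{\cD Z}=0$ for three fields: $Y$, $Y\cD Y-(DY)Y$ and $Af/G^2$. For fixed $U$ and $E$ each has $Z=O(K^{-3/2})$ and $\cD Z=O(K^{-2})$. A cutoff at $K\sim\delta$ thus produces a boundary term $O(\delta^{a-5/2})$, which vanishes in the limit because $a\geq3$.

The first field gives $\av\Phi=1/T$. The second gives the Bochner identity for the weight $K^a$, in which the Hessian of $-a\log K$ is $bA+(b^2/a)f\otimes f$:
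\begin{equation}
 \av{(\Phi-b)^2}=\av{\tr(DY)^2+b\,Y\cdot AY+b^2s^2/a}.
 \label{eq:bochner}
\end{equation}
Here $\tr(DY)^2$ is the trace of the squared matrix. Integration by parts is a familiar source of estimators for Gibbs measures \cite{BD}, and second moment bounds valid at all temperatures were used for spin systems by Chatterjee \cite{Chatterjee}.

We have $G\,DY=A-2f\otimes h/G$, $h\cdot Af=|h|^2+f\cdot h$ and $(f\cdot h)^2\leq sG|h|^2$. Therefore
\[
 G^2\tr(DY)^2=\tr A^2-\frac{4h\cdot Af}{G}+\frac{4(f\cdot h)^2}{G^2}
 \leq\tr A^2-\frac{4(1-s)|h|^2+4f\cdot h}{G}\leq\tr A^2+\frac{s}{1-s},
\]
where the last step is maximization over $h$. Equivalently,
\begin{equation}
 \tr(DY)^2\leq\frac{b^2}{4a^2}\left[(1-s)^2\tr A^2+s(1-s)\right].
 \label{eq:trace}
\end{equation}
Under the hypothesis of (a), $\tr A^2\leq(2a+2)M^2$ and $b\,Y\cdot AY\leq b^2Ms(1-s)/(2a)$. The integrand in (\ref{eq:bochner}) is then at most
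\[
 \frac{b^2}{a}\left[\frac{a+1}{2a}M^2(1-s)^2+\Big(\frac1{4a}+\frac M2\Big)s(1-s)+s^2\right]\leq\frac{M^2b^2}{a}.
\]
So we may take $\gamma=M^2/a$ in (\ref{eq:reduce}), which proves (a).

When the Hessian is unbounded we use the third field. Since $-4Af\cdot h\leq|f|^2\leq G$, it gives
\[
 \av{b\,Y\cdot AY}=\av{\frac{\tr A^2+f\cdot\nabla\Delta U}{G^2}-\frac{4Af\cdot h}{G^3}}
 \leq\av{\frac{\Gamma+1}{G^2}},\qquad \Gamma=\tr A^2+|f\cdot\nabla\Delta U| .
\]
Let $\av{\cdot}_*$ denote the average with weight $K_+^{a-2}$, so that $\av{b^2F}=\av{b^2}\av F_*$. By (\ref{eq:bochner}) and (\ref{eq:trace}), inequality (\ref{eq:gamma}) holds for any potential with
\begin{equation}
 \gamma=\frac1a+\frac{\av\Gamma_*+1}{2a^2}.
 \label{eq:gamma2}
\end{equation}

We turn to (b), where constants may depend on $\rho$, $e_1$ and $\varepsilon$. For (\ref{eq:LJ1}) it suffices to show that $\av\Gamma_*\leq Cn$. With $|x|$ now denoting distance on the torus, the pair potential satisfies
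\begin{equation}
 \phi(x)\geq|x|^{-12}-C(1+|x|)^{-6},\qquad
 |D^l\phi(x)|\leq C\min(1,|x|)^{-12-l}(1+|x|)^{-6}\quad(0\leq l\leq3).
 \label{eq:pair}
\end{equation}
Let $u_i=\sum_{k\neq i}\phi(q_i-q_k)$, and let $d_i$ be the smaller of $1$ and the distance from $q_i$ to its nearest neighbor. We localize the classical closest pair argument for stability by setting
\[
 D_i=\max_j\ d_j^{-1}(1+|q_i-q_j|)^{-1/2}.
\]
The particles within distance $z$ of $q_i$ are separated by at least $D_i^{-1}(1+z)^{-1/2}$, so there are at most $CD_i^3(1+z)^{9/2}$ of them. Summing over dyadic shells gives
\begin{equation}
 \sum_k(1+|q_i-q_k|)^{-6}\leq CD_i^3 .
 \label{eq:pack}
\end{equation}
Hence $\sum_{k\neq i}|D^l\phi(q_i-q_k)|\leq CD_i^{18}$ for $l\leq3$, and $\Gamma\leq C\sum_iD_i^{36}$.

Call $j$ a peak if $D_j=1/d_j$. At a peak, (\ref{eq:pair}) and (\ref{eq:pack}) give
\begin{equation}
 u_j\geq d_j^{-12}-Cd_j^{-3}\geq\tfrac12d_j^{-12}-C .
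 \label{eq:peak}
\end{equation}
A member of a closest pair is a peak. Removing such particles one at a time shows that any $k$ particles have $U\geq-Ck$. Any index $j$ attaining the maximum in $D_i$ is also a peak, because $1+|q_i-q_k|\leq(1+|q_i-q_j|)(1+|q_j-q_k|)$. Using (\ref{eq:pack}) and (\ref{eq:peak}) again,
\begin{equation}
 \sum_iD_i^{36}\leq\sum_{j\ {\rm peak}}d_j^{-36}\sum_i(1+|q_i-q_j|)^{-18}
 \leq C\sum_{j\ {\rm peak}}d_j^{-39}\leq C\sum_j\big(1+(u_j)_+\big)^4 .
 \label{eq:local}
\end{equation}

Next we note an insertion property: given at most $N$ particles, an added particle has interaction energy at most a constant $C_1>0$ on at least a quarter of the torus. Indeed, balls of a small fixed radius around the particles cover at most half of the torus. Outside them $\sum_k|\phi(x-q_k)|$ has integral at most $CL^3$, and Markov's inequality applies.

Now fix all particles except the $j$th. In either of our two averages its density is proportional to $(K_0-u_j)_+^\alpha$, where $\alpha\in\{a,a-2\}$ and $K_0\leq Cn$ is $E$ minus the potential energy of the others. For $u\geq C_1$ the conditional probability of $u_j\geq u$ vanishes if $K_0\leq u$, and otherwise
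\begin{equation}
 {\rm Prob}(u_j\geq u)\leq4\Big(\frac{K_0-u}{K_0-C_1}\Big)^{\alpha}\leq4e^{-c(u-C_1)} .
 \label{eq:tail}
\end{equation}
With (\ref{eq:local}) this gives $\av\Gamma_*\leq Cn$. Thus $\gamma\leq C/n$ for all $U_0<E\leq e_1n$, and (\ref{eq:LJ1}) follows from (\ref{eq:reduce}).

For (\ref{eq:LJ2}) it remains to bound $v$ at a fixed $E\geq U_0+\varepsilon n$. We first exclude small values of $K$. A minimizer of $U$ has all $u_j\leq C_1$ by the insertion property, so by (\ref{eq:peak}) its particles are separated by a fixed distance. Moving each of them by less than a sufficiently small constant raises $U$ by at most $\varepsilon n/2$. The $N!$ relabelings of this neighborhood are disjoint and have total volume at least $e^{-Cn}L^{3N}$. Consequently $\int K_+^adq\geq(\varepsilon n/2)^ae^{-Cn}L^{3N}$, and for a small enough constant $\kappa>0$,
\[
 \av{b^2\,1_{K<\kappa n}}\leq C(2\kappa/\varepsilon)^{a-2}e^{Cn}\leq e^{-n}.
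\]
Take two independent configurations $X,X'$ with kinetic energies $K,K'$. Since $v=\frac12T^2\av{(b-b')^2}$ and $T\leq C$,
\begin{equation}
 v\leq C\av{\Big(\frac{K-K'}{K+K'}\Big)^2\,1_{K,K'\geq\kappa n}}+Ce^{-n}.
 \label{eq:two}
\end{equation}

Put $r=(\log n)^{-1/8}$, $m=L^2r^{-3}$ and $B=L^2r^{-15}$, so that $m\log n\leq B$. Call a configuration good if all its distances are at least $r$. By (\ref{eq:peak}) and (\ref{eq:tail}), this fails with probability at most $CN\exp(-cr^{-12})=O(1/n)$. In a good configuration all $|u_j|\leq Cr^{-12}$, and a slab of bounded width contains $O(m)$ particles.

The next step combines the gluing argument for concavity of the entropy \cite{Ruelle} with an exchange between two copies, a device used in another setting by Sheffield \cite{Sheffield}. We choose the exchanged region with the Hobby-Rice theorem \cite{HR}: for two real integrable functions on $[0,L]$, some subinterval carries exactly half the integral of each.

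Cut the torus into $\lfloor L\rfloor$ equal parallel slabs. For good $X,X'$, assign to each slab the difference between their particle numbers in it, and the difference between their sums of $u_j/2$ over it. These quantities are $O(m)$ and $O(B)$, and their totals are $0$ and $U(X)-U(X')$. Apply the theorem to the corresponding step functions and round the endpoints to slab boundaries. We obtain a union $\Lambda$ of consecutive slabs on which the two differences sum to $O(m)$ and $\frac12(U(X)-U(X'))+O(B)$. Regarding configurations as unlabeled sets, define
\[
 W=(X\setminus\Lambda)\cup(X'\cap\Lambda),\qquad W'=(X'\setminus\Lambda)\cup(X\cap\Lambda).
\]
Each has $N+O(m)$ points.

Delete from $W$ the $O(m)$ points within distance $1$ of the two faces of $\Lambda$. The remainder is good. Consider a remaining particle at distance $z$ from the faces. Its environment agrees with that in $X$ or $X'$ up to distance $z-1$. Its energy $u_j$ has therefore changed by $O(r^{-3}z^{-3})$ if $z\geq2$, and by $O(r^{-12})$ in any case. Summed over particles, these changes are $O(B)$. Deleting $O(m)$ further points, if necessary, costs another $O(B)$ and leaves a subset $W_0\subset W$ with
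\begin{equation}
 |W\setminus W_0|\leq Cm,\qquad N-Cm\leq|W_0|\leq N,\qquad
 U(W_0)\leq\tfrac12\big(U(X)+U(X')\big)+CB .
 \label{eq:repair}
\end{equation}
The same holds for $W'$.

Let $\lambda$ be the measure equal to $dq/k!$ on configurations of $k$ points, and put $V_k(u)=\lambda\{|X|=k,\ U\leq u\}$. The insertion property gives $V_k(u)\leq4\rho\,V_{k+1}(u+C_1)$ for $k<N$. Adding $j$ arbitrary points multiplies the measure of a set by at most $L^{3j}/j!$. Hence, if $U(X)\leq u$ and $U(X')\leq u'$, both $W$ and $W'$ lie in a fixed set of measure at most $e^{CB}V_N(\frac12(u+u')+CB)$.

For fixed $\Lambda$ the exchange is an involution preserving $\lambda\otimes\lambda$, since $\lambda$ factorizes over disjoint regions. There are $O(L^2)$ choices of $\Lambda$. Therefore
\begin{equation}
 (\lambda\otimes\lambda)\{X,X'\mbox{ good},\ U(X)\leq u,\ U(X')\leq u'\}
 \leq e^{CB}\,V_N\big(\tfrac12(u+u')+CB\big)^2 .
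 \label{eq:swap}
\end{equation}
The normalization of the microcanonical measure, $\int_{|X|=N}K_+^a\,d\lambda$, is at least $(E-u)_+^aV_N(u)$ for every $u$. Take integers $k,k'\geq\kappa n-1$, and set $\bar k=(k+k')/2$ and $\delta=|k-k'|/(k+k')$. By (\ref{eq:swap}), the probability that both configurations are good, with $\lfloor K\rfloor=k$ and $\lfloor K'\rfloor=k'$, is at most
\[
 e^{CB}\left[\frac{(k+1)(k'+1)}{(\bar k-CB)^2}\right]^a\leq e^{C_2B}(1-\delta^2)^a\leq e^{C_2B-a\delta^2}
\]
for a constant $C_2$. Here we used $B=o(n)$. Only $O(n^2)$ pairs $k,k'$ occur, so those with $a\delta^2\geq C_2B+3\log n$ have total probability $O(1/n)$. Now (\ref{eq:two}) gives $v\leq CB/n\leq Cn^{-1/3}\log^2n$. With (\ref{eq:reduce}), this proves (b).

For (c) we hide part of the potential from the trajectory. Let $\psi$ be smooth and even, with $\psi=0$ on $[-3,3]$, $\psi''$ nondecreasing on $[0,\infty)$ and $\psi''=1$ beyond $4$. Then $q\psi'\geq2\psi\geq0$, strictly for large $|q|$. For $\sigma\in\{0,1\}^n$ put
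\[
 U_\sigma=\sum_i\big(q_i^2/2+\sigma_i\psi(q_i)\big).
\]
These potentials satisfy $1\leq D^2U_\sigma\leq2$. Their entropies $S_k$ and temperatures $T_k$ depend only on $k=\sum\sigma_i$.

Let $z_0,z_1$ be the partition functions, and $\mathcal E_0,\mathcal E_1$ the mean energies, of the two kinds of oscillator at inverse temperature $y$. Equipartition and the inequality for $\psi$ give $1/(2y)<\mathcal E_1<\mathcal E_0=1/y$. For $0\leq\xi\leq1$ and $1\leq\epsilon\leq2$ define
\[
 F(\xi,\epsilon)=\min_{y>0}\,\big[y\epsilon+(1-\xi)\log z_0(y)+\xi\log z_1(y)\big].
\]
The minimizer $y(\xi,\epsilon)$ solves $(1-\xi)\mathcal E_0+\xi\mathcal E_1=\epsilon$ and lies in $[\frac14,1]$. Both $F$ and $y$ are smooth, and $\partial y/\partial\xi\leq-c$ by compactness. Uniformly in $k$ and in $E=n\epsilon$, we have
\begin{equation}
 e^{S_k(E)}\asymp n^{-1/2}e^{nF(k/n,\epsilon)},\qquad
 1/T_k(E)=y(k/n,\epsilon)+o(n^{-1/2}).
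 \label{eq:llt}
\end{equation}
This is the standard local limit argument \cite{Khinchin,CO}. If $P$ is the canonical density of $H$ at inverse temperature $y$, then $e^{S_k(E)}=e^{nF}P(E)$ and $1/T_k=y+P'(E)/P(E)$. The characteristic function of $(H-E)/\sqrt n$ is uniformly approximated, at each $\tau$, by that of a centered Gaussian with variance bounded above and below. Its kinetic factors bound it by $(1+\tau^2/n)^{-n/4}\leq(1+\tau^2/12)^{-3}$ for $n\geq12$. Fourier inversion and dominated convergence give $P(E)\asymp n^{-1/2}$ and $P'(E)=o(1/n)$, hence (\ref{eq:llt}).

Fix $E\in[n,2n]$. Draw $\sigma$ uniformly, and then $x$ from the microcanonical measure of $H_\sigma$. The set $J=\{i:p_i^2+q_i^2\leq8\}$ has $\ell\geq n/2$ elements, since every other oscillator has energy above $4$. The oscillators in $J$ stay in $|q_i|\leq\sqrt8<3$. Thus neither $\theta$ nor the unnormalized Liouville measure near $x$ depends on $\sigma_i$ for $i\in J$.

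Condition on $x$ and on the $\sigma_i$ with $i\notin J$. Then $\theta$ is fixed, and $k=k_0+j$ with $k_0$ fixed and $j=\sum_{i\in J}\sigma_i$. The law of $j$ is proportional to $\binom\ell je^{-S_{k_0+j}(E)}$. By (\ref{eq:llt}) it is, within constant factors, proportional to
\[
 w_j=\binom\ell j\exp\big[-nF\big((k_0+j)/n,\epsilon\big)\big].
\]
The quantity $\log(w_{j+1}/w_j)$ equals $\log((\ell-j)/(j+1))$ plus a bounded term whose increments are $O(1/n)$. A maximizer $j_*$ of $w_j$ therefore lies in $[c\ell,(1-c)\ell]$. For $|j-j_*|\leq\sqrt n$ we get $\log(w_{j+1}/w_j)=O(n^{-1/2})$, and so $w_j\geq cw_{j_*}$. It follows that no value of $j$ has conditional probability above $Cn^{-1/2}$.

On the other hand, (\ref{eq:llt}) and $\partial y/\partial\xi\leq-c$ show that, for fixed $\delta>0$ and large $n$, at most $C\delta\sqrt n+1$ values of $k$ satisfy $|1/T_k-\theta|\leq\delta/\sqrt n$. Choose $\delta$ so small that these values have conditional probability at most $1/2$. As $T_k\geq1/2$, the expectation of $(T\theta-1)^2$ is at least $\delta^2/(8n)$. Integrating over $E\in[n,2n]$, we find one $\sigma$ for which (\ref{eq:lower}) holds. This proves (c).

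Finally, for (d) let $G=\|\nabla H\|^2$ and $\eta=\nabla H/G$. The matrix $D\eta$ is a reflection times $D^2H/G$, so $\|D\eta\|\leq M/G$. Differentiating $\eta\cdot\nabla H=1$ gives $\nabla H\cdot(D\eta)\eta=-D^2H(\eta,\eta)$. Multiply the identities
\[
 \Phi=\nabla\cdot\eta,\qquad \Phi^2-\tr(D\eta)^2=\nabla\cdot\big(\Phi\eta-(D\eta)\eta\big)
\]
by a test function of $H$ supported inside $I$, and integrate by parts. Critical points contribute nothing. To see this, first use $\nabla H/(G+\delta)$, which obeys the same derivative bound, and let $\delta\to0$. Dominated convergence applies because $G^{-2}$ is integrable.

With $\beta=\av\Phi$ and $\chi=\av{D^2H(\eta,\eta)}$, the coarea formula then gives, in the weak sense,
\[
 (e^S)'=e^S\beta,\qquad \big(e^S(\beta+\chi)\big)'=e^S\av{\Phi^2-\tr(D\eta)^2}.
\]
The hypotheses imply $|\beta|\leq2M/g$, $|\chi|\leq M/(gn)$ and $\av{|\tr(D\eta)^2|}\leq2M^2/(g^2n)$. Hence $S$ and $\beta+\chi$ have absolutely continuous versions, $\beta=1/T$ almost everywhere, and
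\[
 \av{(\Phi-\beta)^2}=(\beta+\chi)'+\beta\chi+\av{\tr(D\eta)^2}.
\]
This is a form of the fluctuation identity of \cite{R98} that involves only second derivatives of $H$. Its integral over $I$ is at most $6M/g+4M^2|I|/(g^2n)$. The dominated ergodic theorem gives (\ref{eq:general}) and completes the proof.\\

A pair of harmonic wells shows how an exceptional energy arises. Fix $E>0$. Let $U$ agree with $|q|^2/2$ and with $u+|q-q_0|^2/8$ where these are at most $2E$, for a distant point $q_0$, and let $U>2E$ elsewhere. Part (a) applies with $M=1$ and $E_1=2E$. The wells contribute to $e^S$ in the ratio $E^{n-1}:2^n(E-u)^{n-1}$. Choose $u$ so that the two contributions are equal, which forces $E-u<E/2$. Then
\[
 \frac1T=\frac{n-1}{2}\Big(\frac1E+\frac1{E-u}\Big)>\frac32\,\frac{n-1}{E},
\]
while $\Phi=(n-1)/E$ on every trajectory in the first well. Thus $R(E)\geq1/18$ for every $n$. By (\ref{eq:main}), errors of this size can occupy only a fraction $O(1/n)$ of the energy range.\\

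In summary, the time average of Rugh's observable measures the microcanonical temperature of a large system whether or not the system is ergodic. For potentials with bounded Hessian, the relative error is of order $n^{-1/2}$ at most energies and for most initial conditions, and no other measurement along a trajectory achieves a better order on this class. For Lennard-Jones particles the same upper bound holds at any density. There the error also vanishes at an explicit rate at every fixed energy per particle above that of the ground state.

\end{document}
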